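\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\tb}{\tilde b}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large Selberg--Casorati solutions to the\\[1mm]
$N$-particle elliptic Painlev\'e equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $N\ge1$ we construct an explicit birational action of
$W(E_8^{(1)})$ on configurations of $N$ interacting particles, with a free
coupling constant $t$. For $N=1$ it defines Sakai's elliptic Painlev\'e
equation. Each factorization $N=rs$ gives a reduction of the equation, which has
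order $2N$, to a linear flow on a Grassmannian of dimension $N$. We solve this
flow: the particle positions are the zeros of an $r\times r$ Casorati determinant
of elliptic Selberg integrals of dimension $r+s-1$. The ${}_{10}E_9$ solution of
Kajiwara, Masuda, Noumi, Ohta and Yamada belongs to the case $r=s=1$.
\end{abstract}

\section{Introduction}

Sakai's elliptic Painlev\'e equation \cite{Sakai,ORG} describes the translations in
a birational action of $W(E_8^{(1)})$ on a surface. Kajiwara, Masuda, Noumi, Ohta
and Yamada \cite{KMNOY} linearized it along a curve, for parameters on a reflection
hyperplane. They solved the linear equation by the elliptic hypergeometric series
${}_{10}E_9$.

The multivariate counterpart of this series is the $BC_n$ elliptic Selberg integral
\cite{vDS,R1} with eight parameters and a coupling constant. When the coupling
equals the step of the difference equation, the integral is a determinant of
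one-dimensional integrals. Rains \cite{R2} proved that it is then a $\tau$ function
of Sakai's equation, and this case was developed further in \cite{R3,Noumi,KY}.
The paper \cite{R2} also gives bilinear recurrences when the coupling is half or
twice the step. For a free coupling, the results that we know are linear:
the recurrences of \cite{R2} for $n\le6$, and the system of rank $n+1$ of Ito and
Noumi \cite{IN}. One may therefore ask which nonlinear equation with $E_8^{(1)}$
symmetry is solved by the integral with free coupling.

We answer this question in every dimension. The equation is a system of $N$
particles, and it has one family of hypergeometric solutions for each
factorization $N=rs$. Each family requires a single condition on the parameters
and contains $N$ arbitrary constants. For $r=1$ the particles sit at the zeros of
one $N$-fold Selberg integral. For general $r$ they sit at the zeros of a Casorati
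determinant of $r$ such integrals, of dimension $r+s-1$ (Theorem \ref{main}).

Several ideas are borrowed. Many-body Painlev\'e equations in the differential
case are studied in \cite{Tak,BCR}. Rains \cite{R4,R5} constructed noncommutative
rational surfaces and deformations of their Hilbert schemes of points, with a Weyl
group symmetry generated by gauge transformations and a Fourier transform. Our
generators are modelled on his, but we do not use that theory. The passage to pairs
of matrices follows the ideas of \cite{Wilson,Usnich}. Proposition \ref{dual} is an
elliptic analogue of the bispectral dualities in \cite{Wilson,MTV}. The operators
and bases of Lemma \ref{R} come from the Sklyanin algebra, in the form due to Rains
and Rosengren \cite{R1,Ros}. The contour shift in Section 4 is Rains's adjointness
argument \cite{R1,R2}.

\medskip
Section 2 defines the Weyl group action. Section 3 shows that it restricts to a
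linear action of $W(E_7^{(1)})$ on Grassmannians. Section 4 solves the resulting
difference equations.

\section{The $N$-particle equation}

Fix $\tau$ with $\im\tau>0$, and put $e(x)=\exp(2\pi ix)$ and $p=e(\tau)$. We use the
odd theta function
\[
[x]=e(-x/2)\,\theta(e(x);p),\qquad \theta(X;p)=\prod_{k\ge0}(1-p^kX)(1-p^{k+1}/X).
\]
A double sign inside $[\ ]$ or $\Gamma$ denotes a product, and
$g_w(x)=[x\pm w]=-g_x(w)$.

Let $\Theta_d$ be the space of even, entire, $1$-periodic functions with
$\varphi(x+\tau)=e(-2dx-d\tau)\varphi(x)$, and let $\Theta_{-1}=0$. This is the
space of binary forms of degree $d$ in a basis of $\Theta_1$. A nonzero element is
a multiple of some $g_{w_1}\cdots g_{w_d}$. We call the $w_j$, taken modulo sign and
periods, its zeros.

We write $\doteq$ for equality up to a nonzero factor depending only on the
parameters. For a basis $\varphi_1,\dots,\varphi_d$ of $\Theta_{d-1}$ one has
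\begin{equation}\label{vdm}
\det\big(\varphi_j(x_i)\big)\doteq\prod_{i<j}[x_i\pm x_j].
\end{equation}
All statements concern \emph{generic} data, that is, data outside a countable union
of proper analytic subsets.

The parameters are $c,a_1,\dots,a_8$ and the coupling $t$. Put
\[
\delta=a_1+\dots+a_8-4c,\qquad \kappa=2c+(N-1)t .
\]
A \emph{particle} is a pair $(z,y)\in\BC\times\BC^\times$ modulo
\[
(z,y)\sim(-z,1/y)\sim(z+1,y)\sim(z+\tau,e(2\kappa)y).
\]
If $h(u)$ is a product of factors $[u+\beta]$ with $\sum\beta=\kappa$, then the equation
$y\,h(z)=h(-z)$ respects this equivalence. Particles form a rational surface. A
\emph{configuration} $Q$ is an unordered set of $N$ particles $(z_i,y_i)$, and we call
the $z_i$ its \emph{positions}.

The group $\mathfrak S_8$ permutes the $a_k$ and fixes $c$ and $Q$. Write
$\pi_k=(k,k+1)$. For a subset $J\subset\{1,\dots,8\}$ of even size, define
\begin{equation}\label{G}
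G_J:\quad a_k\mapsto-a_k\ \ (k\in J),\qquad
c\mapsto c-\tfrac12\sum_{k\in J}a_k,\qquad
y_i\mapsto y_i\prod_{k\in J}\frac{[z_i+a_k]}{[z_i-a_k]} .
\end{equation}
These maps and $\mathfrak S_8$ give an action of $W(D_8)$. We put
$G=G_{\{1,2\}}\pi_1$.

One more generator is needed. To $Q$ we attach three linear maps depending linearly
on $g\in\Theta_1$. The first is $X(g)=\operatorname{diag}(g(z_i))$. The others are
$B(g):\Theta_{N-1}\to\BC^N$ and $A(g):\Theta_{N-2}\to\BC^N$, given by
\begin{align*}
(B(g)\varphi)_i&=y_i\,g(z_i+c)\varphi(z_i+\tfrac t2)-g(z_i-c)\varphi(z_i-\tfrac t2),\\
(A(g)\varphi)_i&=y_i\,g(z_i+c+\tfrac t2)\varphi(z_i+\tfrac t2)
-g(z_i-c-\tfrac t2)\varphi(z_i-\tfrac t2).
\end{align*}
The zeros $w_1,\dots,w_N$ of $H(w)=\det B(g_w)\in\Theta_N$ are the \emph{dual
positions} of $Q$. By (\ref{vdm}),
\begin{equation}\label{H}
\frac{H(w)}{\prod_{i<j}[z_i\pm z_j]}\doteq\sum_{\sigma\in\{\pm1\}^N}
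\prod_i\sigma_i\,y_i^{(1+\sigma_i)/2}g_w(\sigma_iz_i+c)
\prod_{i<j}\frac{[\sigma_iz_i+\sigma_jz_j+t]}{[\sigma_iz_i+\sigma_jz_j]} .
\end{equation}
For $v\in\BC^N$ let $m_v(x)=\det(A(g_x),v)\in\Theta_{N-1}$, and write $m_i$ when $v$
is the $i$-th unit vector. Up to a factor independent of $x$, the function $m_i(x)$
is the sum (\ref{H}) at $w=x$, with the $i$-th particle omitted and $c+t/2$ in place of
$c$. Define
\[
F:\quad c\mapsto-c,\qquad a_k\mapsto a_k-c,\qquad Q\mapsto\{(w_j,y_j')\}_{j=1}^N,
\]
where
\begin{equation}\label{F}
y'_j\,g_{z_i}(w_j-c)\,m_i(w_j+\tfrac t2)=g_{z_i}(w_j+c)\,m_i(w_j-\tfrac t2)
\qquad(i=1,\dots,N).
\end{equation}

At $t=0$ the particles decouple. The dual positions are then given by
\begin{equation}\label{t0}
y_i=g_{w_i}(z_i-c)/g_{w_i}(z_i+c).
\end{equation}
Call a configuration at $t=0$ \emph{regular} if $[2c]$, $[2z_i]$, $[2w_i]$,
$[z_i\pm z_j]$ and $[w_i\pm w_j]$ $(i\ne j)$ are all nonzero. Near such a configuration
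the pairs $(z_i,w_i)$ are local coordinates, and they remain so for small $t$. This gives
a principle that we shall use twice.
\begin{itemize}
\item[$(*)$] For small $t$, two configurations near the same regular one coincide if
they have the same parameters, positions and dual positions.
\end{itemize}

\begin{lem}\label{flip}
Near a regular configuration, and hence generically, the equations (\ref{F}) have a
unique common solution $y_j'$. Let $X',B'$ be the maps attached to $F(Q)$. There are
isomorphisms $L,M,C$, independent of $g$, such that
\[
LX(g)=B'(g)M,\qquad LB(g)=X'(g)C .
\]
In particular, the dual positions of $F(Q)$ are the $z_i$.
\end{lem}

\pf Comparing the four theta factors on each side gives
\[
g_w(u+c)\,g_{w-c-t/2}(u+\tfrac t2)=g_{w-c}(u)\,g_{w-t/2}(u+c+\tfrac t2).
\]
Evaluate this at $u=\pm z_i$, and do the same with $-w$ in place of $w$. We obtain
\[
B(g_w)\big(g_{w\mp(c+t/2)}\,\varphi\big)=X(g_{w\mp c})A(g_{w\mp t/2})\varphi
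\qquad(\varphi\in\Theta_{N-2}).
\]
Let $\lambda_j$ be a left null vector of $B(g_{w_j})$. Then $\lambda_jX(g_{w_j\mp c})$
annihilates the image of $A(g_{w_j\mp t/2})$. It is therefore a multiple of the
functional $v\mapsto m_v(w_j\mp t/2)$, provided that functional is nonzero. Expanding $g$
in the basis $g_{w_j+c},g_{w_j-c}$, we find constants $\mu_j^\pm$ with
\[
\lambda_jX(g)v=\mu_j^+g(w_j-c)m_v(w_j+\tfrac t2)-\mu_j^-g(w_j+c)m_v(w_j-\tfrac t2).
\]

At a regular configuration, $\lambda_j$ is the $j$-th coordinate functional and
$m_i$ is a nonzero multiple of $\prod_{k\ne i}g_{w_k}$. Also $z_j\neq\pm w_j\pm c$,
by (\ref{t0}). So the functionals above are nonzero, $\mu_j^\pm\ne0$, and
$M:v\mapsto m_v$ is invertible. These conditions are open.

Normalize $\lambda_j$ by $\mu_j^-=1$, and put $y'_j=\mu_j^+$. Taking $g=g_{z_i}$ and $v$ the
$i$-th unit vector gives (\ref{F}). The equation with $i=j$ determines $y_j'$. If $L$ has
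rows $\lambda_j$, then $LX(g)=B'(g)M$. Finally, $\lambda_jB(g)$ vanishes at $g=g_{w_j}$,
so it equals $g(w_j)C_j$ for a row $C_j$ independent of $g$. The matrices $L$ and $C$ are invertible at a
regular configuration, and hence nearby. \qed

\medskip
The construction of $F$ is algebraic and independent of the order of the particles.
Thus $F$ is a rational map, meromorphic in the parameters.

\begin{thm}\label{weyl}
For every $N$, the maps $F,G,\pi_1,\dots,\pi_7$ generate a birational action of
$W(E_8^{(1)})$ which fixes $t$ and $\delta$. The Coxeter diagram is the chain
$F,G,\pi_2,\pi_3,\dots,\pi_7$, with $\pi_1$ joined to $\pi_2$.
\end{thm}

\pf The map $F$ commutes with $\mathfrak S_8$, and the relations not involving $F$ hold
in $W(D_8)$. It remains to prove $F^2=(FG)^3=1$. On the parameters these relations, and
the invariance of $\delta$, follow by substitution. Consider the pair of matrices
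\[
\xi=X(g_{a_1})X(g_{a_2})^{-1},\qquad \eta=B(g_{a_1-c})B(g_{a_2-c})^{-1},
\]
up to simultaneous conjugation. The eigenvalues of $\xi$ determine the positions, and
those of $\eta$ determine the dual positions. By Lemma \ref{flip}, $F$ sends $(\xi,\eta)$ to
$(\eta,\xi)$.

The map $G$ sends $(a_1,a_2,c)$ to $(-a_2,-a_1,c')$, where $c'=c-(a_1+a_2)/2$. We have
\[
[u+a_1][u+a_2]\,g_{a_2+c'}(u+c')=g_{a_2}(u)\,g_{a_1-c}(u+c),
\]
and likewise with $a_1$ and $a_2$ exchanged. So the two matrices defining the new $\eta$ are
\[
ZX(g_{a_2})B(g_{a_1-c})\quad\text{and}\quad ZX(g_{a_1})B(g_{a_2-c}),
\]
where $Z^{-1}=\operatorname{diag}([z_i-a_1][z_i-a_2])$. After conjugation by the diagonal
matrix $ZX(g_{a_2})$, the new pair is $(\xi^{-1},\eta\xi^{-1})$. Hence $FG$ acts by
\[
(\xi,\eta)\mapsto(\eta\xi^{-1},\xi^{-1})\mapsto(\eta^{-1},\xi\eta^{-1})\mapsto(\xi,\eta).
\]

It follows that $F^2$ and $(FG)^3$ preserve positions and dual positions. For $N=1$ these
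determine the particle, so both maps are the identity. At $t=0$ they act on each particle
separately, so they are the identity for all $N$. By $(*)$ this remains true for small $t$ on
an open set of configurations. Analytic continuation completes the proof. \qed

\medskip
For $N=1$ the coupling drops out, and $(\xi,\eta)$ are coordinates on $\BP^1\times\BP^1$.
The map $F$ exchanges the rulings. The map $G$ is the quadratic transformation centred at the
first two of the eight points $(z,w)=(-a_k,c-a_k)$ on the elliptic curve $w=z+c$. This is
Sakai's action. Accordingly, we call the action of the translations the \emph{$N$-particle
elliptic Painlev\'e equation}.

For $I\subset\{1,\dots,8\}$ with $|I|=4$, let $I'$ be its complement. The reflection
$F_I=G_IFG_I$ fixes $c$ and acts by
\begin{equation}\label{FI}
a_k\mapsto a_k+\gamma\ \ (k\in I),\qquad a_k\mapsto a_k-\gamma\ \ (k\in I'),\qquad
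\gamma=c-\tfrac12\sum_{k\in I}a_k .
\end{equation}
Together with $\mathfrak S_8$, these reflections generate a subgroup $W(E_7^{(1)})$. The
product $T_I=F_{I'}F_I$ is the translation $a\mapsto a+\delta\nu_I$, where $\nu_I$ has entries
$\frac12$ on $I$ and $-\frac12$ on $I'$. The $\nu_I$ generate the root lattice
\[
E_7=\Big\{\nu\in\BZ^8\cup(\BZ+\tfrac12)^8:\ \sum\nu_k=0\Big\}.
\]

\section{Reduction to a Grassmannian}

For $b=(b_1,\dots,b_4)$ and a degree $d$, put
\[
\gamma_d(b)=-\tfrac12\big(b_1+\dots+b_4+(d-1)t\big),\qquad \tb=b+\gamma_d(b).
\]
Here a scalar is added to every entry. For $g\in\Theta_1$, define
$Y_b(g):\Theta_{d-1}\to\Theta_d$ by
\[
(Y_b(g)\varphi)(x)=\frac{h(x)-h(-x)}{[2x]},\qquad
h(x)=g(x+\gamma_d(b))\,\varphi(x+\tfrac t2)\prod_{k=1}^4[x+b_k].
\]
The value of $\gamma_d(b)$ makes $h$ quasi-periodic of the same type as $\Theta_{d+2}$, so the
quotient lies in $\Theta_d$. In formulas, the degree $d$ is always that of the target space.

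\begin{lem}\label{R}
For generic $b$ there are isomorphisms $R_b:\Theta_d\to\Theta_d$, holomorphic and invertible
also at $t=0$, such that for all $g\in\Theta_1$
\[
{\rm(a)}\ \ R_bY_b(g)\doteq g\,R_{b+t/2},\qquad
{\rm(b)}\ \ R_b\,g\doteq Y_{\tb}(g)R_b,\qquad
{\rm(c)}\ \ R_{\tb}R_b\doteq1 .
\]
\end{lem}

\pf Put
\begin{gather*}
E_{ij}(b)=\prod_{0\le m<i}g_{b_1+mt}\prod_{0\le m<j}g_{b_2+mt},\\
\alpha_m=[b_1+b_3+mt][b_1+b_4+mt],\qquad \beta_m=[b_2+b_3+mt][b_2+b_4+mt].
\end{gather*}
The $E_{ij}(b)$ with $i+j=d$ form a basis of $\Theta_d$. Define
\[
R_bE_{ij}(b)=\alpha_0\cdots\alpha_{i-1}\,\beta_0\cdots\beta_{j-1}\,E_{ij}(\tb).
\]
For $v_1+\dots+v_4=0$, the Riemann relation reads
\[
\prod_k[x+v_k]-\prod_k[x-v_k]=-[2x][v_2+v_3][v_2+v_4][v_3+v_4].
\]
Let $i+j=d-1$, $g=g_{\tb_1+it}$ and $\varphi=E_{ij}(b+t/2)$. Then
$h=E_{i+1,j}(b)\prod_k[x+v_k]$, where $v=(b_1+2\gamma_d(b)+it,\ b_2+jt,\ b_3,\ b_4)$. Hence
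\begin{equation}\label{Yact}
Y_b(g_{\tb_1+it})E_{ij}(b+\tfrac t2)=-[b_3+b_4]\,\beta_j\,E_{i+1,j}(b).
\end{equation}
Symmetrically, $g_{\tb_2+jt}$ gives $-[b_3+b_4]\alpha_iE_{i,j+1}(b)$. These two choices of $g$
span $\Theta_1$.

Replacing $(b,d)$ by $(b+t/2,d-1)$ leaves $\tb$ unchanged and shifts the indices of $\alpha_m$ and
$\beta_m$ by one. This proves (a), with constant $-[b_3+b_4]\alpha_0\beta_0$.

Next, $\gamma_d(\tb)=-\gamma_d(b)$. Replacing $b$ by $\tb$ turns $\alpha_m$ into $\beta_{d-1-m}$ and
$\beta_m$ into $\alpha_{d-1-m}$. This proves (c), with constant $\prod_{m<d}\alpha_m\beta_m$.

On $\Theta_{d-1}$, the map $R_b$ sends $E_{ij}(b)$ to a multiple of $E_{ij}(\tb+t/2)$. So (b)
follows from (\ref{Yact}) and its symmetric version, applied to $\tb$. \qed

\medskip
From now on let
\begin{equation}\label{res}
N=rs,\qquad n=r+s-1,\qquad 2c=(r-s)t,\qquad b_k=a_k-\tfrac12(r-1)t\quad(1\le k\le8).
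\end{equation}
We write $b_I=(b_k)_{k\in I}$. The number $\gamma$ in (\ref{FI}) equals $\gamma_n(b_I)$, and
\begin{equation}\label{bal}
b_1+\dots+b_8+(2n-2)t=\delta .
\end{equation}

The \emph{$r$-string at $x$} consists of the points $x_j=x+(j-\frac{r+1}2)t$ for $1\le j\le r$.
For a subspace $U\subset\Theta_n$ with basis $\psi_1,\dots,\psi_r$, define the Casorati determinant
\begin{equation}\label{W}
W_U(x)=\frac{\det(\psi_i(x_j))}{\prod_{j<l}[x_j\pm x_l]},\qquad W_{\{0\}}=1.
\end{equation}
The quotient is entire in the $x_j$ and belongs to $\Theta_s$ in each of them. Therefore
$W_U\in\Theta_N$.

At $t=0$, $W_U$ is the Wronskian of the binary forms $\psi_i$. The Wronski map is a linear
projection without base points from the $N$-dimensional Grassmannian to $\BP(\Theta_N)$, so it is
finite and surjective. Hence, for generic $U$, the zeros $z_1,\dots,z_N$ of $W_U$ are distinct
generic points. This holds at $t=0$, and so also for generic $t$. We define
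\begin{equation}\label{QU}
Q(U)=\{(z_i,\rho_i)\}_{i=1}^N,\qquad
\rho_i=\frac{W_{U'}(z_i-t/2)}{W_{U'}(z_i+t/2)},
\end{equation}
where $U'\subset U$ is a generic hyperplane. Since $W_{U'}\in\Theta_{(r-1)(s+1)}$ and
$\kappa=(r-1)(s+1)t$, these are well-defined particles.

The ratio $\rho_i$ does not depend on $U'$. To see this, let $x'_1,\dots,x'_{r-1}$ be the
$(r-1)$-string at $x$, and define $\psi^x\in U$ by
\[
\psi^x(v)=\det\big(\psi_i(v),\psi_i(x_1'),\dots,\psi_i(x'_{r-1})\big)\Big/\prod_{j<l}[x'_j\pm x'_l].
\]
Its coordinates are $\pm W_{U'}(x)$, where $U'$ runs over the coordinate hyperplanes. At $t=0$ it is
nonzero at every simple zero of the Wronskian. So, generically, $\psi^{z_i-t/2}$ and $\psi^{z_i+t/2}$
both span the line of elements of $U$ that vanish on the $r$-string at $z_i$. Thus
\begin{equation}\label{rho}
\psi^{z_i-t/2}=\rho_i\,\psi^{z_i+t/2},\qquad\text{and}\quad\rho_i=1\ \text{ at }\ t=0 .
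\end{equation}

Fix $I$, abbreviate $b_I$ to $b$ for the rest of this section, and let $R=R_b$ on $\Theta_n$. The
configuration $P=G_IQ(U)$ has $\gamma$ in place of $c$, and its particles are
\begin{equation}\label{P}
\Big(z_i,\ \rho_i\prod_{k\in I}\frac{[z_i+a_k]}{[z_i-a_k]}\Big).
\end{equation}
At $t=0$, equation (\ref{t0}) for $P$ says that $Y_b(g_{w_i})1$ vanishes at $z_i$. By Lemma
\ref{R}(a) with $d=1$, this means
\begin{equation}\label{mob}
R_b\,g_{z_i}\in\BC g_{w_i}\qquad(t=0).
\end{equation}
So $w_i$ is the image of $z_i$ under a fixed M\"obius transformation of $\BP(\Theta_1)$. In particular
$P$ is regular for generic $U$, and its determinant $H$ is not identically zero.

\begin{prop}\label{dual}
The dual positions of $P$ are the zeros of $W_{RU}$.
\end{prop}

\pf Both $H$ and $W_{RU}$ lie in $\Theta_N$, and $W_{RU}$ has distinct zeros. It therefore suffices to
show that $W_{RU}(w)=0$ implies $H(w)=0$. We construct a null vector of $B(g_w)$.

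\smallskip\noindent{\it Step 1: a candidate.}
Put $b^m=b-mt/2$ and $\tb^m=b+\gamma-mt/2$, and fix a generic $f\in\Theta_1$. For
$\chi=f_1\cdots f_{r-1}$ with $f_m\in\Theta_1$, define two maps $\Theta_n\to\Theta_{n+2r-2}$:
\[
D=f^{r-1}\,Y_{b^{r-1}}(f_{r-1})\cdots Y_{b^1}(f_1),\qquad
\tilde D=Y_{\tb^{r-1}}(f)\cdots Y_{\tb^1}(f)\,\chi .
\]
Let $R_*=R_{b^{r-1}}$ and $Y_*=Y_{b^{r-1}}$, both with target $\Theta_{n+2r-2}$. Note that
$\gamma_{n+2r-2}(b^{r-1})=\gamma$. Applying Lemma \ref{R}(a) $r-1$ times, and then (b) $r-1$ times, gives
\[
R_*D\doteq\tilde DR .
\]

Both $(D\psi)(x)$ and $(\tilde D\psi)(x)$ are linear combinations of the values $\psi(x_j)$ on the
$r$-string at $x$. In $\tilde D$, the coefficient of $\psi(x_j)$ is $\chi(x_j)$ times a function of
$x$ that is independent of $\chi$. This function is not identically zero, as one sees at $t=0$.
Moreover, $\chi\in\Theta_{r-1}$ can take arbitrary values on the string. Hence, for generic $w$, we have
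$W_{RU}(w)=0$ if and only if some $\chi\ne0$ satisfies
\begin{equation}\label{inc}
(\tilde DR\psi)(w)=0\qquad\text{for all }\psi\in U.
\end{equation}

For given $(w,\chi)$, this says that $U$ lies in a certain hyperplane of $\Theta_n$. The triples
$(w,\chi,U)$ thus form an irreducible Grassmann bundle, which dominates the space of all $U$. By
continuity we may assume that the triple is generic.

By (\ref{inc}), $R_*D\psi$ is divisible by $g_w$. Lemma \ref{R}(a) then provides a linear map
$\Phi:U\to\Theta_{n+2r-3}$ with
\begin{equation}\label{Phi}
D\psi=Y_*(g_w)\Phi\psi\qquad(\psi\in U).
\end{equation}
Put $\phi(x)=(\Phi\psi^x)(x)$. Its degree is $n+2r-3+(r-1)(s+1)=N-1+4(r-1)$.

\smallskip\noindent{\it Step 2: $\phi$ is divisible by
$\Pi=\prod_{k\in I}\prod_{l=0}^{r-2}g_{b^{r-2}_k+lt}$.}
Fix $k$, and put $x^m_l=-b^m_k-lt$ for $l\ge0$. The value $(Y_{b^m}(g)\varphi)(x^m_l)$ is a combination of
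$\varphi(x^{m-1}_{l-1})$ and $\varphi(x^{m-1}_l)$. The first term is absent when $l=0$, because of the factor
$[x+b^m_k]$. Hence $(D\psi)(x^{r-1}_l)$ is a combination of $\psi(x^0_0),\dots,\psi(x^0_l)$.

For $Y_*(g_w)$ the coefficient of the second term is nonzero, since $w$ is generic. By (\ref{Phi}) and
induction on $l$, the value $(\Phi\psi)(x^{r-2}_l)$ is also a combination of
$\psi(x^0_0),\dots,\psi(x^0_l)$. For $l\le r-2$, all these points belong to the $(r-1)$-string at
$x=x_l^{r-2}$, on which $\psi^x$ vanishes. Therefore $\phi(x_l^{r-2})=0$. These $4(r-1)$ zeros are distinct,
and so $\varphi=\phi/\Pi$ lies in $\Theta_{N-1}$.

\smallskip\noindent{\it Step 3: $\varphi\ne0$.}
Suppose that $\phi=0$. For generic $x$, the evaluations on the $(r-1)$-string at $x$ have common kernel
$\BC\psi^x$ in $U$. So $\Phi$ is the restriction to $U$ of a difference operator $D^\circ$ with meromorphic
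coefficients, supported on that string. The operator $D-Y_*(g_w)D^\circ$ is supported on the $r$-string and
annihilates $U$. Since $W_U\ne0$, this operator is zero.

Let $\zeta$ be the shift by $t/2$, and write
\[
D=\sum_{j=0}^{r-1}D_j(x)\zeta^{r-1-2j},\qquad Y_*(g_w)=Y_+(x)\zeta+Y_-(x)\zeta^{-1}.
\]
In $D=Y_*(g_w)D^\circ$, compare the coefficients of $\zeta^{r-1-2j}$ at the point $x+jt$. Eliminating the
$r-1$ coefficients of $D^\circ$ from these $r$ equations gives
\[
\sum_{j=0}^{r-1}(-1)^jD_j(x+jt)\prod_{0\le i<j}Y_+(x+it)\prod_{j<i\le r-1}Y_-(x+it)=0 .
\]
Here $Y_\pm(x)$ is $g_w(x\pm\gamma)$ times a nonzero factor independent of $w$. For generic $x$, the $r$
products in this sum are linearly independent functions of $w$. Indeed, their values at $w=x+it+\gamma$
$(0\le i<r)$ form a triangular matrix with nonzero diagonal. The operator $D$ is nonzero and does not depend on
$w$. So the identity fails for generic $w$, which is a contradiction.

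\smallskip\noindent{\it Step 4: $B(g_w)\varphi=0$.}
Evaluate (\ref{Phi}) for $\psi=\psi^{z_i+t/2}$ at $x=z_i$. The left side vanishes. By (\ref{rho}),
\[
\rho_i\,g_w(z_i+\gamma)\,\phi(z_i+\tfrac t2)\prod_{k\in I}[z_i+b_k^{r-1}]
=g_w(z_i-\gamma)\,\phi(z_i-\tfrac t2)\prod_{k\in I}[z_i-b_k^{r-1}].
\]
Since $b_k^{r-1}+(r-1)t=a_k$, the quotient of the two values of $\Pi$ telescopes:
\[
\frac{\Pi(z+t/2)}{\Pi(z-t/2)}=\prod_{k\in I}
\frac{[z+a_k]\,[z-b_k^{r-1}]}{[z-a_k]\,[z+b_k^{r-1}]} .
\]
Substituting $\phi=\Pi\varphi$ gives exactly the $i$-th component of $B(g_w)\varphi=0$ for the
configuration (\ref{P}). \qed

\begin{thm}\label{grass}
Under the condition $2c=(r-s)t$, the $N$-dimensional family of configurations $Q(U)$ is invariant under
$W(E_7^{(1)})$, and the action on $U$ is linear. The group $\mathfrak S_8$ fixes $Q(U)$, and
\[
F_I\big(Q(U)\big)=Q(R_{b_I}U).
\]
\end{thm}

\pf The family has dimension $N$ because its positions are generic. It is fixed pointwise by
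$\mathfrak S_8$, since (\ref{QU}) does not involve the $a_k$.

Let $\tilde P=G_IQ(RU)$, formed with the parameters (\ref{FI}). We must show that $F(P)=\tilde P$. The
parameters agree. By Lemma \ref{flip} and Proposition \ref{dual}, the positions of $F(P)$ are the zeros of
$W_{RU}$, and its dual positions are the zeros of $W_U$. The same is true of $\tilde P$, by Proposition
\ref{dual} applied to $(\tb,RU)$ and Lemma \ref{R}(c).

By continuity, the two sets of positions also agree at $t=0$. There, by (\ref{mob}) and Lemma \ref{R}(c), each
position is paired with its dual position by the same M\"obius transformation in both configurations. Hence
$F(P)=\tilde P$ at $t=0$, and this configuration is regular. Principle $(*)$ gives equality for small $t$, and
analytic continuation gives it for generic $t$. \qed

\section{Hypergeometric solutions}

We keep (\ref{res}), and $b$ again denotes all eight parameters. Assume that $\im\delta>0$ and $\im t>0$, and
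put $q=e(\delta)$. The elliptic gamma function
\[
\Gamma(x)=\prod_{j,k\ge0}\frac{1-e(-x)p^{j+1}q^{k+1}}{1-e(x)p^jq^k}
\]
satisfies $\Gamma(x+\delta)=e(x/2)[x]\Gamma(x)$. For $u=(b_1,\dots,b_7,b_8+\tau)$, the elliptic Selberg density is
\[
\Delta(x;u)=\prod_{i=1}^n\frac{\prod_{k=1}^8\Gamma(u_k\pm x_i)}{\Gamma(\pm2x_i)}
\prod_{1\le i<j\le n}\frac{\Gamma(t\pm x_i\pm x_j)}{\Gamma(\pm x_i\pm x_j)} .
\]
By (\ref{bal}), the parameters satisfy $\sum u_k+(2n-2)t=\tau+\delta$.

Let $\mathcal S$ be the space of symmetric entire functions $S(x_1,\dots,x_n)$ that are even and $1$-periodic
in each variable and satisfy $S(x_1+\delta,x_2,\dots)=e(-2x_1-\delta)S(x)$. It has dimension $n+1$. The map
\[
S^*(x)=e(x_1+\dots+x_n)\,S(x_1+\tfrac\delta2,\dots,x_n+\tfrac\delta2)
\]
preserves $\mathcal S$, and $S^{**}=e(-n\delta/2)S$. When all $\im u_k>0$, define $\Psi(S;b)\in\Theta_n$ by
\begin{equation}\label{Psi}
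\Psi(S;b)(w)=\int_{[0,1]^n}\prod_{i=1}^n[w\pm x_i]\;S(x)\,\Delta(x;u)\,dx_1\cdots dx_n .
\end{equation}
We use two published facts.
\begin{itemize}
\item[(i)] The integral continues meromorphically to all values of the parameters with $\im\delta>0$ and
$\im t>0$ \cite[Appendix]{R1}.
\item[(ii)] Under $\sum u_k+(2n-2)t=\tau+\delta$, the pairing $\int fS\Delta\,dx$ between $S\in\mathcal S$
and the span of the functions $f=\prod_i[w\pm x_i]$ has a determinant that is not identically zero. It is an
explicit product of elliptic gamma and theta functions \cite[Theorem 1.1, with eight parameters]{IN}.
\end{itemize}
By (ii), the map $\Psi(\,\cdot\,;b):\mathcal S\to\Theta_n$ is an isomorphism for generic parameters.

\begin{prop}\label{contig}
Let $\bar b=b+\delta\nu_I$. Then, with a constant independent of $S$,
\[
R_{\bar b_{I'}}\Psi(S^*;\bar b)\doteq R_{b_I}\Psi(S;b).
\]
\end{prop}

\pf We first compute the action of $R=R_{b_I}$ on $\psi=g_{x_1}\cdots g_{x_n}$. For
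$\chi_1,\dots,\chi_n\in\Theta_n$ we have
\begin{equation}\label{vol}
\det(\chi_1,\dots,\chi_n,\psi)\doteq\det\big(\chi_j(x_i)\big)\Big/\prod_{i<j}[x_i\pm x_j],
\end{equation}
where the left side is taken in a fixed basis of $\Theta_n$. This follows by evaluating the $n+1$ functions at
$x_1,\dots,x_n$ and one further point, and using (\ref{vdm}).

Let $\varphi_j$ be a basis of $\Theta_{n-1}$, and take $\chi_j=Y_{b_I}(g_w)\varphi_j$. Apply $R$ to each column
on the left of (\ref{vol}). By Lemma \ref{R}(a), that side becomes, up to a constant,
$\det(g_w\varphi_1,\dots,g_w\varphi_n,R\psi)\doteq(R\psi)(w)$. Expanding the right side by rows and using
(\ref{vdm}), we obtain
\[
(R\psi)(w)\doteq\sum_{\sigma\in\{\pm1\}^n}V_I(\sigma x;b)\prod_ig_w(\sigma_ix_i+\gamma),
\]
where $\gamma=\gamma_n(b_I)$ and
\[
V_I(x;b)=\prod_i\frac{\prod_{k\in I}[x_i+b_k]}{[2x_i]}\prod_{i<j}\frac{[x_i+x_j+t]}{[x_i+x_j]} .
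\]
Since $S\Delta$ is even in each variable, it follows that
\begin{equation}\label{RPsi}
\big(R\Psi(S;b)\big)(w)\doteq\int_{[0,1]^n}S(x)\,\Delta(x;u)V_I(x;b)\prod_ig_w(x_i+\gamma)\,dx .
\end{equation}

The difference equation for $\Gamma$ gives
\[
\Delta(x;u)V_I(x;b)\doteq e\Big(\epsilon_I\sum_ix_i\Big)\,\Omega_I(x;u).
\]
Here $\epsilon_I=0$ if $8\in I$, and $\epsilon_I=-1$ otherwise. The function $\Omega_I$ is
\begin{align*}
\Omega_I(x;u)={}&\prod_i\frac{\prod_{k\in I}\Gamma(u_k+\delta+x_i)\Gamma(u_k-x_i)
\prod_{k\in I'}\Gamma(u_k\pm x_i)}{\Gamma(\delta+2x_i)\Gamma(-2x_i)}\\
&\times\prod_{i<j}\frac{\Gamma(t+\delta+x_i+x_j)\Gamma(t-x_i-x_j)\Gamma(t\pm(x_i-x_j))}
{\Gamma(\delta+x_i+x_j)\Gamma(-x_i-x_j)\Gamma(\pm(x_i-x_j))} .
\end{align*}
Both $1/\big(\Gamma(\delta+y)\Gamma(-y)\big)$ and $1/\Gamma(\pm y)$ are entire in $y$.

Suppose that $\im u_k>0$ for $k\in I$ and $\im u_k>\frac12\im\delta$ for $k\in I'$. These inequalities define a
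nonempty open set of parameters, since we may take $\im\delta<\im\tau$ and $\im t$ small. The integrand of
(\ref{RPsi}) is $1$-periodic, and it is holomorphic on $\mathbb R^n-\frac{\lambda\delta}2(1,\dots,1)$ for
$0\le\lambda\le1$. We may therefore substitute $x_i\mapsto-x_i-\delta/2$ without changing the contour.

Put $\bar u=u+\delta\nu_I$. Comparing factors gives
\[
\Omega_I(-x-\tfrac\delta2;u)=\Omega_{I'}(x;\bar u),\qquad
g_w(-x_i-\tfrac\delta2+\gamma)=g_w(x_i+\tfrac\delta2-\gamma).
\]
By (\ref{bal}), we have $\delta/2-\gamma=\gamma_n(\bar b_{I'})$. Also $-\epsilon_I=\epsilon_{I'}+1$, and the extra
factor $e(\sum x_i)$ turns $S(x+\delta/2)$ into $S^*(x)$. So the integral in (\ref{RPsi}) is a constant times the
corresponding integral for $(S^*,\bar b,I')$. This proves the claim on an open set, and (i) extends it to generic
parameters. \qed

\medskip
We can now state the main result.

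\begin{thm}\label{main}
Let $N=rs$ and $2c=(r-s)t$. Let $a_1,\dots,a_8,t$ be generic, with $\im\delta>0$ and $\im t>0$. Define $n$ and
$b$ by (\ref{res}), and choose a generic $r$-dimensional subspace $\Sigma\subset\mathcal S$. For $\nu\in E_7$, put
\[
U_\nu=\begin{cases}\Psi(\Sigma;\,b+\delta\nu)&(\nu\in\BZ^8),\\[1mm]
\Psi(\Sigma^*;\,b+\delta\nu)&(\nu\in(\BZ+\frac12)^8).\end{cases}
\]
Then the configurations $Q_\nu=Q(U_\nu)$, with parameters $(c,a+\delta\nu)$, solve the $N$-particle elliptic
Painlev\'e equation in all directions of $E_7$:
\[
T_I(Q_\nu)=Q_{\nu+\nu_I}\qquad(\nu\in E_7,\ |I|=4).
\]
Their positions are the zeros of the $r\times r$ Casorati determinant (\ref{W}) of the $(r+s-1)$-fold integrals
(\ref{Psi}). Their second coordinates are the ratios (\ref{QU}). Every solution with a generic initial value in
the family $Q(U)$ has this form.
\end{thm}

\pf All the maps $\Psi(\,\cdot\,;b+\delta\nu)$ are isomorphisms. So each $U_\nu$ is generic, and $U_0$ can be any
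generic subspace. Since $\Sigma^{**}=\Sigma$, it is enough to treat $\nu=0$.

Let $b'$ be the image of $b$ under $F_I$. The image of $b'$ under $F_{I'}$ is $\bar b=b+\delta\nu_I$. Applying
Theorem \ref{grass} twice, and then Lemma \ref{R}(c), gives
\[
T_I\big(Q(U_0)\big)=Q\big(R_{b'_{I'}}R_{b_I}U_0\big)=Q\big(R_{\bar b_{I'}}^{-1}R_{b_I}U_0\big).
\]
By Proposition \ref{contig}, the last subspace is $U_{\nu_I}$. \qed

\medskip
For $r=1$ we have $\rho_i=1$, and the $N$ positions are the zeros of a single $N$-fold integral. For $N=1$ this
is the integral form of the Riccati solution of \cite{KMNOY}; the terminating cases of that integral are the series
${}_{10}E_9$ (see \cite{Sp}). For $N=4$ there are three families, lying on the hyperplanes $2c=-3t,\,0,\,3t$. The
middle one is a Grassmannian of planes in $\BC^4$, and it is solved by $2\times2$ determinants of triple integrals.

We expect the action of Theorem \ref{weyl} to be a coordinate form of the action on the noncommutative Hilbert
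schemes of \cite{R4}, with the families $Q(U)$ as Lagrangian subvarieties. This is not proved here, and we do not
claim that these families exhaust the hypergeometric solutions.

\end{document}
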